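\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\va}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\tfs}{T_{\varphi,\mathcal{S}}}
\newcommand{\tps}{T_{\psi,\mathcal{S}}}
\newcommand{\xbm}{(X,\mathcal{B},\mu)}
\newcommand{\ycn}{(Y,\mathcal{C},\nu)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

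\begin{document}

\title{Lifting mixing properties by non-Abelian Rokhlin cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an ergodic automorphism, $\va$ a measurable cocycle with values in a locally compact group $G$, and $\cs=(S_g)_{g\in G}$ a probability preserving action. For Abelian $G$, Lema\'nczyk and Parreau proved that ergodicity, mild mixing and mixing pass from $T$ to
$$\tfs(x,y)=(Tx,S_{\va(x)}y)$$
unless the cocycle is a (quasi-)coboundary on a non-trivial factor of $\cs$. We extend this theorem to every group which is connected modulo its centre, in particular to all connected Lie groups. The cocycle is cohomologous to one with values in a closed subgroup $H$, independent of $\cs$, and all obstructions lie in the factor on which $H$ acts through its Abelianization. This gives necessary and sufficient conditions for lifting. The theorem is false for the isometry group of the line, which has two components. We also show, for any locally compact group, that a cocycle over a mixing automorphism either tends to infinity in probability or is cohomologous to a cocycle with values in a compact subgroup.
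\end{abstract}

\section*{Introduction}

Which mixing properties of an automorphism $T$ of $\xbm$ are inherited by an extension of $T$? For isometric extensions the answer is classical: once the extension is weakly mixing, it inherits mixing \cite{Ru1} and mild mixing (see \cite{Ro}). A wider class is obtained from a second countable locally compact group $G$, an action $\cs=(S_g)_{g\in G}$ on a probability space $\ycn$ and a measurable map $\va:X\to G$, by setting
$$
\tfs(x,y)=(Tx,S_{\va(x)}y).
$$
For Abelian $G$ these skew products were studied in \cite{Ru2}, \cite{Le-Le} and \cite{Le-Pa1}, and the lifting problem was solved by Lema\'nczyk and Parreau in \cite{Le-Pa2}. Their main theorem says that if $T$ is ergodic (mildly mixing, mixing) and $\tfs$ is not, then $\cs$ has a non-trivial factor $\ca$ on which the Rokhlin cocycle $x\mapsto S_{\va(x)}|_\ca$ is a coboundary (a quasi-coboundary).

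Much less is known when $G$ is neither Abelian nor compact.\footnote{Every ergodic extension of $T$ has the form $\tfs$ for some locally compact $G$, see \cite{Da-Le}.} Ergodicity of $\tfs$ can be expressed through the Mackey action of $\va$ \cite{Aa-Le}, and for simple Lie groups it can then be studied with the results of \cite{Zi2} and \cite{Ho-Mo}. Constant cocycles are governed by the Mautner phenomenon \cite{Mo}. Recently Doucette \cite{Do} obtained the Bernoulli property for smooth $PSL_2(\R)$-cocycles with a non-zero Lyapunov exponent over exponentially mixing diffeomorphisms, the fibre being a compact homogeneous space. Finally, by a theorem of Parreau \cite{Pa} (see also \cite{Fa-Mo-Ze}), any non-mixing extension of a mixing $T$ has a non-trivial factor disjoint from $T$. That factor, however, defines a sub-$\sigma$-algebra of $\cc$ which varies with $x$, and it need not come from a factor of the action in the fibre.

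In this paper we replace commutativity of $G$ by the assumption that $G/Z(G)$ is connected, where $Z(G)$ is the centre. This class contains all Abelian groups and all connected groups. The cocycle is only assumed measurable, and the action is arbitrary. We prove the following (Corollary~\ref{main}).

\medskip
\noindent{\em The cocycle $\va$ is cohomologous to a cocycle $\psi$ with values in a closed subgroup $H\supset Z(G)$ such that, for every action $\cs$ of $G$, if $T$ is ergodic (mildly mixing, mixing) and $\tfs$ is not, then $\cs|_H$ has a non-trivial factor $\ca$ on which $[H,H]$ acts trivially and $x\mapsto S_{\psi(x)}|_\ca$ is a coboundary (a quasi-coboundary).}
\medskip

When $G$ is Abelian we have $H=G$, and this is the theorem of \cite{Le-Pa2}, which we use in the proof. We also have $H=G$ whenever $\va$ is not cohomologous into a proper closed subgroup. The factors in question are explicit, and we obtain necessary and sufficient conditions for ergodicity, weak mixing, mild mixing and mixing of $\tfs$ (Theorems~\ref{erg} and~\ref{mix}). All this follows from a statement on unitary representations (Theorem~\ref{red}), which can be viewed as a Mautner phenomenon for cocycles.

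One would like to have the result for every locally compact group. We show that this is impossible (Theorem~\ref{counter}). Even the existence of a non-trivial factor carrying a quasi-coboundary fails, over a Bernoulli shift, for the isometry group of $\R$ and for the infinite dihedral group. So ``connected'' cannot be weakened to ``having two components'', nor ``Abelian'' to ``having an Abelian subgroup of index two''. For groups with finitely many components the result survives after passing to a finite extension of a power of $T$. We do not characterize all groups for which it holds.

The main new tool is valid for all groups: along a mixing sequence for $T$, a cocycle tends to infinity in probability unless it is cohomologous into a compact subgroup (Theorem~\ref{escape}). For independent increments this goes back to Mukherjea \cite{Mu}. Aaronson and Weiss \cite{Aa-We} derived tightness of a cocycle over a mixing automorphism from its tightness along a subsequence; here only a positive part of the mass is assumed to stay in a compact set. Our proof adapts Parreau's induction from \cite{Pa} to an infinite measure. We combine the result with the decay of matrix coefficients along sequences which are unbounded in the adjoint representation \cite{Ho-Mo}, \cite{Ad}.

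\section{Preliminaries}

Groups denoted by $G,H,K,L$ are locally compact and second countable. Unitary representations are continuous and act on separable Hilbert spaces. Actions are measurable and preserve a standard probability measure. Throughout, $T\in\Aut\xbm$ is ergodic.

\subsection{Cocycles}
For a measurable $\va:X\to G$ and $n\geq1$ put
$$\va^{(n)}(x)=\va(T^{n-1}x)\cdots\va(Tx)\va(x).$$
A cocycle $\psi$ is {\em cohomologous} to $\va$ if $\psi(x)=c(Tx)^{-1}\va(x)c(x)$ for a measurable $c:X\to G$. In this case $\tps$ and $\tfs$ are isomorphic. A cocycle cohomologous to the identity is a {\em coboundary}, and one cohomologous to a constant is a {\em quasi-coboundary}. The same words apply to Rokhlin cocycles, that is, to cocycles with values in $\Aut(\ca)$ for a sub-$\sigma$-algebra $\ca\subset\cc$.

We say that $\va$ {\em reduces} to a closed subgroup $H$ if it is cohomologous to an $H$-valued cocycle. Equivalently, there is a measurable $p:X\to G/H$ with $p(Tx)=\va(x)p(x)$. If $H$ can be taken compact, $\va$ is {\em compactly reducible}. By the Mackey--Zimmer theorem \cite{Zi1}, a cocycle with values in a compact group is cohomologous to a cocycle $\psi$ with values in a closed subgroup $K$ which is {\em ergodic}, meaning that $(x,k)\mapsto(Tx,\psi(x)k)$ is ergodic on $X\times K$.

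A sequence $n_i\to\infty$ is a {\em mixing sequence} for $T$ if $\mu(A\cap T^{-n_i}B)\to\mu(A)\mu(B)$ for all $A,B\in\cb$. If such a sequence exists then $T$ is weakly mixing. A function $f\in L^2$ is {\em rigid} if $f\circ T^{n_i}\to f$ for some $n_i\to\infty$, and $T$ is {\em mildly mixing} if only constants are rigid.

\subsection{Weighted operators}
A unitary representation $\pi$ of $G$ on $\ch$ defines a unitary operator on $L^2(X,\ch)$:
$$
(V_{\pi\circ\va}F)(x)=\pi(\va(x))^{-1}F(Tx).
$$
For $\pi(g)f=f\circ S_g^{-1}$ this is the Koopman operator of $\tfs$. Cohomologous cocycles give unitarily equivalent operators.

We call a unitary operator $V$ {\em null} if it has no eigenvectors and $V^{n_i}\to0$ weakly for every mixing sequence $(n_i)$ for $T$. If $\pi$ is a direct sum or a direct integral of representations $\pi_s$, then $V_{\pi\circ\va}$ decomposes accordingly, and it is null as soon as almost all $V_{\pi_s\circ\va}$ are null.

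\subsection{The Abelian case}\label{abel}
Let $\psi:X\to H$ be a cocycle. Write $H'=\ov{[H,H]}$, and let $\widehat H$ be the dual of the Abelian group $H/H'$. Consider its Borel subgroups
\begin{align*}
\Lambda_\psi&=\{\chi\in\widehat H:\ \chi\circ\psi\text{ is a coboundary}\},\\
\Sigma_\psi&=\{\chi\in\widehat H:\ \chi\circ\psi\text{ is a quasi-coboundary}\}.
\end{align*}
Since $T$ is ergodic, $V_{\chi\circ\psi}$ has a non-zero invariant vector if and only if $\chi\in\Lambda_\psi$, and it has an eigenvector if and only if $\chi\in\Sigma_\psi$.

Given a representation of $H$ on $\ch$, the space $\ch^{H'}$ of $H'$-fixed vectors carries a representation of $H/H'$. We denote by
$$\ch_\Lambda\subset\ch_\Sigma\subset\ch^{H'}$$
its spectral subspaces corresponding to $\Lambda_\psi$ and $\Sigma_\psi$. The next result is stated in \cite{Le-Pa2} for Abelian groups. We apply it to the action of $H/H'$ on the $\sigma$-algebra of $H'$-invariant sets.

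\begin{Th}[{\cite[Corollary 1, Propositions 9 and 11]{Le-Pa2}}]\label{LP}
Let $\cs$ be an action of $H$ on $\ycn$ and $\ch=L^2\ycn$. Then $\ch_\Lambda=L^2(\ca_\Lambda)$ and $\ch_\Sigma=L^2(\ca_\Sigma)$ for some factors $\ca_\Lambda\subset\ca_\Sigma$ of $\cs$. The cocycle $x\mapsto S_{\psi(x)}|_{\ca_\Lambda}$ is a coboundary. If $T$ is weakly mixing, then $x\mapsto S_{\psi(x)}|_{\ca_\Sigma}$ is cohomologous to a constant $U\in\Aut(\ca_\Sigma)$.
\end{Th}

\subsection{Connected groups}\label{groups}
We use the following standard facts, see \cite{Mo-Zi}, \cite{Ho} and \cite[16.4.6]{Di}.
\begin{itemize}
\item[(G1)] A connected group has arbitrarily small compact normal subgroups with Lie quotient. A group admitting a continuous injective homomorphism into a Lie group is a Lie group.
\item[(G2)] Every compact subgroup of a connected Lie group $L$ lies in a maximal compact subgroup $K$, and $L/K$ is diffeomorphic to a Euclidean space.
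\item[(G3)] The Lie algebra of a dense analytic subgroup of $L$ contains $[\mathfrak l,\mathfrak l]$. Normal analytic subgroups of a simply connected Lie group are closed.
\item[(G4)] A connected group whose continuous homomorphisms into compact groups separate points is the product of a compact group and some $\R^d$.
\end{itemize}
The identity component of $G$ is denoted by $G_0$. If $Z$ is a closed central subgroup and $G/Z$ is connected, then
\begin{equation}\label{dense}
G=\ov{G_0Z},
\end{equation}
because $G/\ov{G_0Z}$ is both connected and totally disconnected. We also need the general form of the Mautner phenomenon.

\begin{Th}[Moore \cite{Mo}]\label{moore}
Let $Q$ be a connected Lie group with Lie algebra $\fq$, and let $w\in\fq$. Let $\mathfrak j$ be the smallest ideal such that $\Ad(\exp\R w)$ is relatively compact in $GL(\fq/\mathfrak j)$. In any unitary representation of $Q$, a vector fixed by $\exp\R w$ is fixed by $\exp\mathfrak j$.
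\end{Th}

\section{Tools}

\subsection{Escape of cocycles to infinity}
In this subsection $L$ is an arbitrary group, $\lambda$ is a left Haar measure on $L$, and $\alpha:X\to L$ is a cocycle. Put
$$
\Omega=X\times L,\qquad m=\mu\ot\lambda,\qquad W(x,h)=(Tx,\alpha(x)h).
$$
The map $W$ preserves $m$, and we also write $WF=F\circ W$. The first lemma is well known (cf.\ \cite{Aa-We}).

\begin{Lemma}\label{tight}
The following are equivalent:
\begin{itemize}
\item[(i)] $\alpha$ is compactly reducible;
\item[(ii)] the distributions of $\alpha^{(n)}$, $n\geq1$, form a tight family;
\item[(iii)] $\limsup_N\frac1N\sum_{n\leq N}\mu(\alpha^{(n)}\in C)>0$ for some compact $C\subset L$.
\end{itemize}
\end{Lemma}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs an argument. For a compact neighbourhood $D$ of the identity,
$$\langle W^n1_{X\times CD},1_{X\times D}\rangle\geq\lambda(D)\,\mu(\alpha^{(n)}\in C).$$
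By the mean ergodic theorem there is a non-zero $W$-invariant $F\in L^2(m)$. Viewed as a map $X\to L^2(L)$, it has the property that $F(Tx)$ is the left translate of $F(x)$ by $\alpha(x)$. The coefficients of the regular representation vanish at infinity, so its non-zero orbits are closed and have compact stabilizers. The distance from $F(x)$ to any given orbit is $T$-invariant, hence constant. By separability, almost all $F(x)$ lie in a single orbit. Thus $\alpha$ reduces to a compact stabilizer.
\end{proof}

\begin{Th}\label{escape}
Let $(n_i)$ be a mixing sequence for $T$. If $\alpha$ is not compactly reducible, then $\mu(\alpha^{(n_i)}\in C)\to0$ for every compact $C\subset L$.
\end{Th}

\begin{proof}
Suppose that, after passing to a subsequence, $\mu(\alpha^{(n_i)}\in C)\geq\delta>0$ for all $i$. We prove that $\alpha$ is compactly reducible. We may take $X$ compact metric, with $T$ Borel. For a measure $\zeta$ on $\Omega$, let $\zeta\cdot h$ be its image under $(x,g)\mapsto(x,gh)$. This right action of $L$ commutes with $W_*$.

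\medskip\noindent{\em Step 1: the limit operator.}
Along a further subsequence, the distributions of $(x,T^{n_i}x,\alpha^{(n_i)}(x))$ converge vaguely to a non-zero measure $\eta$ on $X\times\Omega$. Since $(n_i)$ is mixing, the projection $\ov\eta$ of $\eta$ on $X\times X$ satisfies $\ov\eta\leq\mu\ot\mu$. Write $\eta=\int\delta_x\ot\eta_x\,d\mu(x)$, with $\eta_x(\Omega)\leq1$. The formula
$$
\Phi F(x,h)=\int_\Omega F\,d(\eta_x\cdot h)
$$
defines a contraction of $L^2(m)$. Testing against functions $f\ot u$ with $f\in C(X)$ and $u\in C_c(L)$ shows that $W^{n_i}\to\Phi$ weakly. Hence $W\Phi=\Phi W$, which means that
\begin{equation}\label{equiv}
\eta_{Tx}\cdot\alpha(x)=W_*\eta_x\quad\text{for a.e. }x.
\end{equation}
It follows that $\ov\eta$ is $T\times T$-invariant. As $T$ is weakly mixing, $\ov\eta=c\,\mu\ot\mu$ with $0<c\leq1$. So almost every $\eta_x$ projects onto $c\mu$.

\medskip\noindent{\em Step 2: for each $k\geq1$, the measure}
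$$
\theta_x^k=\int_L(\eta_x\cdot h)^{\ot k}\,d\lambda(h)
$$
{\em on $\Omega^k$ is almost surely independent of $x$.}
By left invariance of $\lambda$, every projection of $\theta^k_x$ on $\Omega$ equals $c^km$. In particular $\theta_x^k$ is a Radon measure and the claim holds for $k=1$.

Assume that $\theta_x^k=\theta$ for a.e.\ $x$. Take $F_0,\ldots,F_k\in C_c(\Omega)$ and a bounded $f$ on $X$ with zero mean. For $E\in L^2(\theta)$ put
$$
\ck E(x)=\int_LF_0(x,h)\Big(\int_{\Omega^k}E\,d(\eta_x\cdot h)^{\ot k}\Big)d\lambda(h).
$$
By the Cauchy--Schwarz inequality and the inductive assumption, for a.e.\ $x$ the functional $E\mapsto\ck E(x)$ on $L^2(\theta)$ has norm at most $\|F_0(x,\cdot)\|_{L^2(\lambda)}$. Therefore $\ck:L^2(\theta)\to L^2(\mu)$ is a Hilbert--Schmidt operator. The functions
$$E_i=W^{-n_i}F_1\ot\cdots\ot W^{-n_i}F_k$$
are bounded in $L^2(\theta)$ by $\|F_1\|_2\prod_{j\geq2}\|F_j\|_\infty$. Thus $\{\ck E_i\}$ is relatively compact in $L^2(\mu)$. Using the invariance of $m$ and $W\Phi=\Phi W$, we obtain
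\begin{align*}
\int_Xf(x)\Big(\int F_0\ot\cdots\ot F_k\,d\theta_x^{k+1}\Big)d\mu(x)
&=\lim_i\int_\Omega f\cdot W^{n_i}F_0\cdot\prod_{j=1}^k\Phi F_j\,dm\\
&=\lim_i\int_X(f\circ T^{-n_i})\cdot\ck E_i\,d\mu=0,
\end{align*}
since $f\circ T^{-n_i}\to0$ weakly. So the inner integral on the left is a.e.\ constant. Letting the $F_j$ run through a countable determining family proves the claim for $k+1$.

\medskip\noindent{\em Step 3: reduction.}
Let $\mathcal M$ be the vaguely compact space of measures on $\Omega$ of mass at most one, and let $\Xi_x$ be the image of $\lambda$ under the map $h\mapsto\eta_x\cdot h\in\mathcal M$. Fix $F\in C_c(\Omega)$ with $F\geq0$ and $\int F\,dm>0$. The measure $\zeta(F)\,d\Xi_x(\zeta)$ on $\mathcal M$ has finite positive mass $c\int F\,dm$. Its integrals against the functions $\zeta\mapsto\zeta(F_1)\cdots\zeta(F_k)$ are given by $\theta_x^{k+1}$. By Step 2 and the Stone--Weierstrass theorem, this measure does not depend on $x$. It is concentrated on the $\sigma$-compact orbit $\eta_x\cdot L$, so almost all these orbits coincide.

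We can therefore write $\eta_x=\zeta\cdot b(x)^{-1}$ with a fixed $\zeta\neq0$ and a measurable $b:X\to L$. By \eqref{equiv}, the cocycle $\beta(x)=b(Tx)^{-1}\alpha(x)b(x)$ satisfies
$$\zeta\cdot\beta(x)=W_*\zeta.$$
The stabilizer $K$ of $\zeta$ is compact, because $\zeta$ is finite and non-zero. Choose $g$ with $\zeta\cdot g=W_*\zeta$; then $\beta$ takes values in $Kg$. The stabilizer of $W_*\zeta$ is equal both to $K$ and to $g^{-1}Kg$. Hence $g$ normalizes $K$, and $\beta^{(n)}\in Kg^n$.

Take a compact $D\subset L$ with $\mu(b\notin D)<\delta/2$. For each $i$, the conditions $\alpha^{(n_i)}(x)\in C$, $b(x)\in D$ and $b(T^{n_i}x)\in D$ hold together on a set of positive measure. So $g^{n_i}\in KD^{-1}CD$ for all $i$. By Weil's lemma, $\ov{\langle g\rangle}$ is either compact or an infinite discrete cyclic group, and the latter is now excluded. Thus $\beta$ takes values in the compact group $K\ov{\langle g\rangle}$.
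\end{proof}

\begin{Cor}\label{c0}
Let $\rho:G\to L$ be a continuous homomorphism, and let $\pi$ be a representation of $G$ such that $\pi(g)\to0$ weakly as $\rho(g)\to\infty$. If $\rho\circ\va$ is not compactly reducible, then $V_{\pi\circ\va}$ is null.
\end{Cor}

\begin{proof}
For scalar functions $f,f'$ bounded by $1$ and $u,u'\in\ch$,
$$
|\langle V_{\pi\circ\va}^n(f\ot u),f'\ot u'\rangle|\leq\int_X|\langle u,\pi(\va^{(n)}(x))u'\rangle|\,d\mu(x).
$$
The right-hand side tends to zero in the Ces\`aro sense by Lemma~\ref{tight}, which rules out eigenvectors. It tends to zero along mixing sequences by Theorem~\ref{escape}.
\end{proof}

\subsection{Two lemmas on null operators}
The first lemma is in the spirit of the classical arguments for compact group extensions.

\begin{Lemma}\label{finite}
Let $\psi:X\to H$ be a cocycle and $\tau$ a unitary representation of $H$.
\begin{itemize}
\item[(a)] If $\dim\tau<\infty$ and $V_{\tau\circ\psi}$ has no eigenvectors, then $V_{\tau\circ\psi}$ is null.
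\item[(b)] Let $N$ be a closed normal subgroup such that $H/N$ is compact and $\psi$ is ergodic modulo $N$. If $\tau$ is irreducible, scalar on $N$, and $\dim\tau>1$, then $V_{\tau\circ\psi}$ is null.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $\Phi$ be a weak limit of $V_{\tau\circ\psi}^{n_i}$ along a mixing sequence. Then
$$
|\langle\Phi F,F'\rangle|\leq\lim_i\int_X\|F(T^{n_i}x)\|\,\|F'(x)\|\,d\mu(x)=\|F\|_{L^1}\|F'\|_{L^1}.
$$
So $\Phi$ maps $L^2$ boundedly into $L^\infty$. As $\dim\tau<\infty$, it is Hilbert--Schmidt. If $\Phi\neq0$, then $\Phi^*\Phi$ has a non-zero finite-dimensional eigenspace. This space is $V_{\tau\circ\psi}$-invariant and contains an eigenvector, a contradiction.

(b) The compact group $H/N$ acts on operators by conjugation. The average of a rank one projection under this action is a non-zero compact operator commuting with $\tau$, so $\dim\tau<\infty$. Suppose that $F$ is an eigenvector of $V_{\tau\circ\psi}$. Then $\|F(x)\|$ is a non-zero constant. Let $P(x)$ be the orthogonal projection onto $\C F(x)$. The function $(x,hN)\mapsto\tau(h)^{-1}P(x)\tau(h)$ is invariant under the ergodic extension of $T$ by $H/N$, hence constant. So $P(x)$ commutes with $\tau$, which is impossible. Now apply (a).
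\end{proof}

The use of idempotents in the next proof comes from \cite[Proposition 2 and Lemma 6]{Le-Pa2}.

\begin{Lemma}\label{transfer}
Let $\til T$ be an extension of $T$, and let $\cf\supset\cb$ be a factor of $\til T$ such that $\til T$ is null on $L^2(\cf)^\perp$. Then $\til T$ is ergodic (weakly mixing, mildly mixing, mixing) if and only if $\til T|_\cf$ is.
\end{Lemma}

\begin{proof}
Only the lifting of mild mixing is not immediate. Suppose that $\til T|_\cf$, and hence $T$, is mildly mixing, and let $F$ be rigid for $\til T$. The weak limits of sequences $\til T^{n_i}$, $n_i\to\infty$, which fix $F$ form a non-empty compact semitopological semigroup. It contains an idempotent $P=\lim\til T^{n_i}$. Being a contraction, $P$ is an orthogonal projection, and all vectors in its range are rigid. Since $P$ preserves the space of zero mean functions in $L^2(\cb)$, it vanishes there. Thus $(n_i)$ is a mixing sequence for $T$, and so $P=0$ on $L^2(\cf)^\perp$. Consequently $F=PF$ belongs to $L^2(\cf)$ and is constant.
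\end{proof}

\subsection{Decay of matrix coefficients}
For connected Lie groups, part (i) below is essentially the result of Adams \cite{Ad}, which extends \cite{Ho-Mo}. We include a proof because our groups need be neither Lie nor connected.

\begin{Lemma}\label{decay}
Let $Z$ be a closed central subgroup of $G$ with $G/Z$ connected. Every unitary representation of $G$ is a direct sum of representations $\pi$ for each of which there is a continuous homomorphism $\rho:G\to GL(d,\R)$, $d\geq0$, trivial on $Z$, such that:
\begin{itemize}
\item[(i)] $\pi(g)\to0$ weakly as $\rho(g)\to\infty$ in $GL(d,\R)$;
\item[(ii)] $\pi(\ker\rho)$ commutes with $\pi(G)$;
\item[(iii)] if $\rho(G)$ is relatively compact, then it is compact and has trivial centre.
\end{itemize}
\end{Lemma}

\begin{proof}
By Zorn's lemma, it is enough to find one non-zero subrepresentation of this kind in any non-zero representation. Consider the closed normal subgroups $N$ of $G_0$ which have non-zero fixed vectors and for which $Q=G_0/N$ is a Lie group. They exist by (G1), since the average of a unit vector over a small enough compact subgroup is non-zero. Choose one with $\dim Q$ minimal. By \eqref{dense}, $N$ is normal in $G$. Let $\pi$ be the subrepresentation of $G$ on the $N$-fixed vectors. By minimality, no non-trivial normal analytic subgroup of $Q$ fixes a non-zero vector of $\pi$. Let $\rho:G\to GL(\fq)$ be induced by the conjugation action of $G$ on $Q$.

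(i) Suppose that $\rho(g_n)\to\infty$ and $\pi(g_n)\to\Psi$ weakly. We show that $\Psi=0$. Passing to a subsequence, and to inverses if necessary, we may assume that $\|\rho(g_n)\|\to\infty$ and that there are $w_n\to0$ in $\fq$ with $\rho(g_n)w_n\to w\neq0$. In the identity
$$
\pi\big(\exp t\rho(g_n)w_n\big)\,\pi(g_n)=\pi(g_n)\,\pi(\exp tw_n)
$$
we pass to the weak limit and get $\pi(\exp tw)\Psi=\Psi$ for all real $t$. The operator $\ad w$ is a limit of conjugates of the operators $\ad w_n\to0$, so it is nilpotent. Hence the ideal $\mathfrak j$ of Theorem~\ref{moore} contains $[w,\fq]$, and $\mathfrak j+\R w$ is a non-zero ideal. The corresponding normal analytic subgroup fixes the range of $\Psi$. Thus $\Psi=0$.

(ii) If $\rho(g)=1$ then $g$ centralizes $Q$. So $\pi(g)$ commutes with $\pi(G_0Z)$, and \eqref{dense} applies.

(iii) In this case $\fq$ has an invariant inner product. It is therefore the sum of its centre and a compact semisimple ideal, and $\rho(G_0)=\Ad Q$ is the adjoint group of that ideal. This group is compact with trivial centre, and it equals $\rho(G)$ by \eqref{dense}.
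\end{proof}

\subsection{Reduction to a smaller connected group}

\begin{Lemma}\label{minimal}
Let $Z$ be a closed central subgroup of $G$ with $G/Z$ connected. Every $\va:X\to G$ is cohomologous to a cocycle $\va_1$ with values in a closed subgroup $G_1\supset Z$ such that $G_1/Z$ is connected and the following holds. If $\rho:G_1\to GL(d,\R)$ is a continuous homomorphism, trivial on $Z$, and $\rho\circ\va_1$ is compactly reducible, then $\rho(G_1)$ is relatively compact.
\end{Lemma}

\begin{proof}
By (G1), fix a closed normal subgroup $M\supset Z$ with $M/Z$ compact and $G/M$ a Lie group. Consider all closed subgroups $G_1\supset Z$, with $G_1/Z$ connected, to which $\va$ reduces. Choose one for which the Lie group $G_1/(G_1\cap M)$ has minimal dimension, and let $\va_1:X\to G_1$ be cohomologous to $\va$.

Let $\rho$ be as in the statement. By (G1), $D=\rho(G_1)$ is an analytic subgroup of $GL(d,\R)$; let $L$ be its closure. Condition (ii) of Lemma~\ref{tight} is the same in $L$ and in $GL(d,\R)$. Hence $\rho\circ\va_1$ reduces within $L$ to a maximal compact subgroup $K$ of $L$.

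We recall why $L=DK$. By (G3), $\mathfrak d+\mathfrak k$ is an ideal of $\mathfrak l$, and the corresponding analytic subgroup of the universal cover of $L$ is closed. This subgroup contains the full preimage of $K$, which is connected because $L/K$ is simply connected. In particular it contains the kernel of the covering, so its image $DK$ is closed in $L$. Being dense, $DK$ equals $L$.

Thus $G_1$ acts transitively on $L/K\cong\R^r$, with stabilizer $G_2=\rho^{-1}(K)$, and $\va_1$ reduces to $G_2$. Let $M_1\supset Z$ be any closed normal subgroup of $G_1$ with $M_1/Z$ compact and $G_1/M_1$ a Lie group. Then $\rho(M_1)$ is a compact normal subgroup of $L$, so it lies in $K$, and $M_1\subset G_2$. The quotient of the connected Lie group $G_1/M_1$ by $G_2/M_1$ is $\R^r$. Therefore $G_2/M_1$ is connected and has codimension $r$.

Since $M_1/Z$ can be taken arbitrarily small, $G_2/Z$ has no proper open subgroup, and so it is connected. Taking $M_1=G_1\cap M$ and using the minimality of $G_1$, we get $r=0$. Hence $L=K$.
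\end{proof}

\section{Lifting mixing properties beyond Abelian groups}

\subsection{Reduction to an Abelian quotient}
In the next theorem, $\ch_\Lambda$ and $\ch_\Sigma$ are the subspaces attached in Section~\ref{abel} to $\psi$ and $\pi|_H$.

\begin{Th}\label{red}
Assume that $G/Z(G)$ is connected. Every cocycle $\va:X\to G$ is cohomologous to a cocycle $\psi$ with values in a closed subgroup $H\supset Z(G)$ such that, for every unitary representation $\pi$ of $G$ on a space $\ch$:
\begin{itemize}
\item[(a)] $V_{\pi\circ\psi}$ is null on $L^2(X,\ch\ominus\ch_\Sigma)$;
\item[(b)] all $V_{\pi\circ\psi}$-invariant vectors belong to $L^2(X,\ch_\Lambda)$.
\end{itemize}
\end{Th}

\begin{proof}
Take $G_1$ and $\va_1$ from Lemma~\ref{minimal}, with $Z=Z(G)$. Let $N$ be the intersection of the kernels of all continuous homomorphisms of $G_1$ onto compact Lie groups with trivial centre. Then $N\supset Z$, so $G_1/N$ is connected. Its centre is trivial, and its homomorphisms into compact groups separate points. By (G4), $G_1/N$ is compact.

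Apply the Mackey--Zimmer theorem to $\va_1$ modulo $N$, and lift the transfer function to $G_1$. We obtain a closed subgroup $H$ with $N\subset H\subset G_1$, and a cocycle $\psi:X\to H$, cohomologous to $\va_1$ in $G_1$, which is ergodic as an $H/N$-valued cocycle.

We first prove that
\begin{equation}\label{nonab}
V_{\pi\circ\psi}\text{ is null on }L^2(X,\ch\ominus\ch^{H'})
\end{equation}
for every representation $\pi$ of $G_1$. This statement passes to direct sums. So we may assume that $\pi$ comes with a homomorphism $\rho:G_1\to GL(d,\R)$ as in Lemma~\ref{decay}.

If $\rho\circ\va_1$ is not compactly reducible, then $V_{\pi\circ\va_1}$ is null by Lemma~\ref{decay}(i) and Corollary~\ref{c0}. Hence so is $V_{\pi\circ\psi}$.

If $\rho\circ\va_1$ is compactly reducible, then $\rho(G_1)$ is relatively compact by Lemma~\ref{minimal}. By Lemma~\ref{decay}(iii), $N\subset\ker\rho$, and by (ii), $\pi(N)$ commutes with $\pi(H)$. Decompose the representation of $H$ on $\ch\ominus\ch^{H'}$ into a direct integral of irreducible representations $\tau$. For almost every $\tau$, the group $\tau(N)$ commutes with $\tau(H)$, so it consists of scalars. Moreover $\dim\tau>1$ for almost every $\tau$, as there are no non-zero $H'$-fixed vectors. Now \eqref{nonab} follows from Lemma~\ref{finite}(b).

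It remains to consider $\ch^{H'}$, where the representation of $H$ is a direct integral of characters $\chi$. For $\chi\notin\Sigma_\psi$, the operator $V_{\chi\circ\psi}$ has no eigenvectors, so it is null by Lemma~\ref{finite}(a). For $\chi\notin\Lambda_\psi$, it has no non-zero invariant vector. Together with \eqref{nonab}, this gives (a) and (b).
\end{proof}

\subsection{Ergodicity of $\tfs$}
In this subsection and the next, $G/Z(G)$ is connected and $H,\psi$ are given by Theorem~\ref{red}. We let $\cs$ be any action of $G$ on $\ycn$, and $\ca_\Lambda\subset\ca_\Sigma$ the factors of $\cs|_H$ given by Theorem~\ref{LP}. The group $[H,H]$ acts trivially on both.

\begin{Th}\label{erg}
Every $\tps$-invariant set belongs to $\cb\ot\ca_\Lambda$, and on this factor $\tps$ is isomorphic over $T$ to $T\times{\rm Id}$. In particular, $\tfs$ is ergodic if and only if $\ca_\Lambda$ is trivial.
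\end{Th}

\begin{proof}
The first assertion is Theorem~\ref{red}(b) for the Koopman representation of $\cs$. The second is contained in Theorem~\ref{LP}. The last follows because $T$ is ergodic and $\tfs$ is isomorphic to $\tps$.
\end{proof}

\subsection{Weak mixing, mild mixing and mixing}

\begin{Th}\label{mix}
Assume that $T$ is weakly mixing, and let $U\in\Aut(\ca_\Sigma)$ be as in Theorem~\ref{LP}. Then $\tps|_{\cb\ot\ca_\Sigma}$ is isomorphic over $T$ to $T\times U$, and $\tps$ is null on $L^2(\cb\ot\ca_\Sigma)^\perp$. Consequently, $\tfs$ is weakly mixing (mildly mixing, mixing) if and only if both $T$ and $U$ are.\footnote{The automorphism of a one-point space is considered to have all these properties.}
\end{Th}

\begin{proof}
The first two assertions follow from Theorem~\ref{LP} and Theorem~\ref{red}(a). By Lemma~\ref{transfer}, $\tps$ has one of the three properties if and only if $T\times U$ has it. Each of these properties is preserved by products and by factors.
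\end{proof}

Theorems~\ref{erg} and~\ref{mix} give the result announced in the Introduction.

\begin{Cor}\label{main}
Assume that $G/Z(G)$ is connected. Every $\va:X\to G$ is cohomologous to a cocycle $\psi$ with values in a closed subgroup $H\supset Z(G)$ such that the following holds for every action $\cs$ of $G$. If $T$ is ergodic (weakly mixing, mildly mixing, mixing) and $\tfs$ is not, then $\cs|_H$ has a non-trivial factor $\ca$ on which $[H,H]$ acts trivially and $x\mapsto S_{\psi(x)}|_\ca$ is a coboundary (a quasi-coboundary).\qed
\end{Cor}

\begin{Remark}
Passing to a subgroup is necessary. Let $SO(3)$ act on the sphere, let $T$ be weakly mixing, and let $\va$ be a constant irrational rotation. Then $\tfs$ is not ergodic. The only non-trivial factors of $\cs$ are the sphere and the projective plane, and the cocycle is not a coboundary on either.
\end{Remark}

\begin{Remark}
According to the recent preprint \cite{OAI}, every mixing automorphism is mixing of all orders. Granted this, Theorem~\ref{mix} also settles the lifting of multiple mixing. None of our proofs uses that result.
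\end{Remark}

\subsection{Mixing actions and nilpotent groups}
In two cases the criteria can be stated without reference to $H$. The first needs no assumption on the group.

\begin{Cor}\label{mixingfibre}
Let $\cs$ be a mixing action of an arbitrary group $G$, and suppose that $\va:X\to G$ is not compactly reducible. Then $\tfs$ is ergodic, and it is weakly mixing (mildly mixing, mixing) if and only if $T$ is.
\end{Cor}

\begin{proof}
Apply Corollary~\ref{c0}, with $\rho={\rm id}$, to the representation of $G$ on the zero mean functions on $Y$. Then use Lemma~\ref{transfer} with $\cf=\cb$.
\end{proof}

By \cite{Ho-Mo}, this covers all ergodic actions of $SL_d(\R)$ and $SL_d(\mathbb Q_p)$, $d\geq2$. No integrability of $\va$ or condition on its Lyapunov exponents is required.

\begin{Cor}
Let $G$ be a connected, simply connected nilpotent Lie group. Suppose that $\chi\circ\va$ is not a quasi-coboundary for any non-trivial character $\chi$ of $G$. Then, for every ergodic action $\cs$ of $G$, the automorphism $\tfs$ is ergodic, and it is weakly mixing (mildly mixing, mixing) if and only if $T$ is.
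\end{Cor}

\begin{proof}
No non-trivial character of $G$ is trivial on $H$, so $H[G,G]$ is dense in $G$. Hence $H$ lies in no proper connected subgroup. By Malcev's theory \cite[Chapter II]{Ra}, $H$ is cocompact and $H[G,G]$ is closed. Thus $H[G,G]=G$, and nilpotency gives $H=G$. Now $\Sigma_\psi=\{1\}$, so $\ca_\Sigma$ consists of the $\cs$-invariant sets and is trivial.
\end{proof}

\subsection{Groups with several components}
We now show that Corollary~\ref{main} does not extend to all groups. This is so even if $H$ is allowed to depend on $\cs$ and nothing is required of $[H,H]$.

\begin{Th}\label{counter}
Let $G$ be the isometry group of $\R$ or of $\Z$. There are a Bernoulli shift $T$, a cocycle $\va:X\to G$ and a weakly mixing action $\cs$ of $G$ such that $\tfs$ is not ergodic and the following holds. If $\psi$ is cohomologous to $\va$ and takes values in a closed subgroup $H$, and $\ca$ is a non-trivial factor of $\cs|_H$, then $x\mapsto S_{\psi(x)}|_\ca$ is not a quasi-coboundary.
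\end{Th}

\begin{proof}
We identify $A\in\Aut\ycn$ with the operator $f\mapsto f\circ A^{-1}$.

\medskip\noindent{\em The action.}
Let $q_k=2^{k^2}$. Let $\sigma$ be the distribution of $2\pi\sum_{k\geq1}\xi_k/q_k$, where the $\xi_k$ are independent symmetric signs. This measure is symmetric and continuous, and on its support
\begin{equation}\label{summable}
|e^{iq_k\theta}-1|\leq2\pi\,4^{-k}.
\end{equation}
On the real Hilbert space $\{u\in L^2(\sigma):u(-\theta)=\ov{u(\theta)}\}$, let the translation by $t$ act as multiplication by $e^{it\theta}$, and let the reflection at $0$ act by $u(\theta)\mapsto u(-\theta)$. Let $\cs$ be the associated Gaussian action of $G$. Write $S_t$ for the automorphisms corresponding to translations, and $R$ for the one corresponding to the reflection. Every $S_t$, $t\neq0$, is weakly mixing. By \eqref{summable}, for every sequence of signs $\epsilon=(\epsilon_k)$ the limit
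$$
B_\epsilon=\lim_nS_{\epsilon_1q_1+\cdots+\epsilon_nq_n}
$$
exists in $\Aut\ycn$. It commutes with all $S_t$, and $RB_\epsilon R=B_{-\epsilon}$. Put $R_1={\rm Id}$ and $R_{-1}=R$.

\medskip\noindent{\em The cocycle.}
Let $T$ be the shift on $X=\{-1,1\}^\Z$ with the uniform Bernoulli measure. For $z\in X$, let $\beta_k(z)$ be the sign of $z_1+\cdots+z_{4^k+1}$. Then $\mu(\beta_k\circ T\neq\beta_k)\leq2^{-k}$. By the Borel--Cantelli lemma,
$$
\phi=\sum_{k\geq1}q_k(\beta_k\circ T-\beta_k)
$$
is almost surely a finite sum. It is an odd, integer-valued function. The map $B(z)=B_{(\beta_k(z))}$ satisfies
$$B(Tz)=S_{\phi(z)}B(z),\qquad B(-z)=RB(z)R.$$
The two-to-one map $\kappa(z)=(z_jz_{j+1})_{j\in\Z}$ preserves $\mu$ and commutes with $T$. Let $s(x)$ be the preimage of $x$ whose zeroth coordinate is $1$, so that $Ts(x)=x_0\,s(Tx)$. Define $\va(x)\in G$ to be the isometry
$$u\mapsto x_0\big(u+\phi(s(x))\big).$$
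Then
\begin{equation}\label{conj}
S_{\va(x)}B(s(x))=R_{x_0}B(Ts(x))=B(s(Tx))R_{x_0}.
\end{equation}
So $\tfs$ is isomorphic to $(x,y)\mapsto(Tx,R_{x_0}y)$. It is not ergodic, since $R$ has non-constant invariant functions.

The isometry $\va^{(n)}(x)$ sends $0$ to $\pm\phi^{(n)}(s(x))$, where
$$\phi^{(n)}=\sum_kq_k(\beta_k\circ T^n-\beta_k).$$
For $n>4^k$, the $k$th term is non-zero with probability $1/2$. In that event $|\phi^{(n)}|\geq q_k$, because the last non-zero term dominates the sum. As $|\phi^{(n)}|$ is an even function, the distributions of $\va^{(n)}$ are not tight. Hence $\va$ is not compactly reducible.

\medskip\noindent{\em Absence of factors.}
Let $\psi(x)=c(Tx)^{-1}\va(x)c(x)$ take values in $H$, and let $\ca$ be a factor of $\cs|_H$. The group $H$ is infinite, so it contains a translation by some $t\neq0$. Suppose that
$$S_{\psi(x)}I_x=I_{Tx}U\quad\text{on }L^2(\ca),$$
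with $U$ and $I_x$ in $\Aut(\ca)$. We prove that $\ca$ is trivial.

Put $D(x)=S_{c(x)}^{-1}B(s(x))$. By \eqref{conj}, $S_{\psi(x)}D(x)=D(Tx)R_{x_0}$. Hence the isometries $J_x=D(x)^{-1}I_x:L^2(\ca)\to L^2(Y)$ satisfy $R_{x_0}J_x=J_{Tx}U$. For $\til J_z=R_{z_0}J_{\kappa(z)}$ this becomes $\til J_{Tz}U=\til J_z$, that is,
$$\til J_{Tz}^*=U\til J_z^*.$$
For $f\in L^2(Y)$, the function $\|\til J_z^*f-\til J_{z'}^*f\|$ is thus $T\times T$-invariant, hence constant. The constant is zero by separability. So $\til J_z$ does not depend on $z$. Since $\til J_{-z}=R\til J_z$, we get $RJ_x=J_x$ for a.e.\ $x$.

For such an $x$, the automorphism $\Theta=D(x)RD(x)^{-1}$ is the identity on $L^2(\ca)$. It also satisfies $\Theta S_t=S_{-t}\Theta$. If $f\in L^2(\ca)$, then $S_tf\in L^2(\ca)$, and
$$S_tf=\Theta S_tf=S_{-t}\Theta f=S_{-t}f.$$
As $S_{2t}$ is ergodic, $f$ is constant.
\end{proof}

\begin{Remark}
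The obstruction in this example disappears on a two-point extension of the base, and this is typical. Suppose that $G_1=\ov{G_0Z(G)}$ has finite index $k$ in $G$, as is the case for a Lie group with finitely many components. Let $\widehat T$ be an ergodic component of the extension of $T$ by $\va$ modulo $G_1$. Over $\widehat T$ the cocycle reduces to $G_1$, so Theorem~\ref{erg} applies there.

If $T$ is weakly mixing, the $k$th power of any eigenfunction of $\widehat T$ is an eigenfunction of $T$. So all eigenvalues of $\widehat T$ are $k$th roots of unity, and an ergodic component $T'$ of $\widehat T^k$ is a weakly mixing finite extension of $T^k$. By Lemmas~\ref{finite}(a) and~\ref{transfer}, $T'$ is mildly mixing, or mixing, whenever $T$ is. If $\tfs$ lacks one of the three mixing properties, then so does $T'_{\va^{(k)},\cs}$, which extends $(\tfs)^k$. The conclusion of Corollary~\ref{main} therefore holds for $T'$ and $\va^{(k)}$.
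\end{Remark}

\end{document}
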